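\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LG}{\operatorname{\mathfrak{L}}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[A short proof of Hoffman's conjecture]
{A short proof of Hoffman's conjecture on line graphs of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greaves, Koolen, Munemasa, Sano, and Taniguchi confirmed Hoffman's
conjecture that the smallest eigenvalue of the line graph of a tree strictly
decreases when $-1$ is placed on the diagonal at an end-edge.
We prove this by evaluating one Rayleigh quotient.
We deduce their extension to connected edge-signed graphs with smallest
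eigenvalue greater than $-2$ from the Gram--Schmidt process, without root
systems or forbidden subgraphs.
We also give a short proof of their classification of such graphs in the
integrally represented case.
\end{abstract}
\maketitle

\section{Introduction}

For a real symmetric matrix $A$, write $\lambda_1(A)$ for its smallest
eigenvalue. Rayleigh's principle states that
\begin{equation}\label{eq:Rayleigh}
  \lambda_1(A)=\min_{\mathbf{x}\neq\mathbf{0}}
  \frac{\mathbf{x}^\top A\mathbf{x}}{\norm{\mathbf{x}}^2}.
\end{equation}
If $G$ is a graph with adjacency matrix $A(G)$, we abbreviate
$\lambda_1(A(G))$ to $\lambda_1(G)$.
Cameron, Goethals, Seidel, and Shult \cite{CGSS} described the graphs with
$\lambda_1\geqslant-2$ by means of root systems, and Doob and Cvetkovi\'c
\cite{DC} determined those with $\lambda_1>-2$.
Greaves, Koolen, Munemasa, Sano, and Taniguchi \cite{GKMST} carried the latter
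result over to edge-signed graphs. For later developments see
\cite{CLSS,GMST,RS}.

Given a vertex $v$ of $G$, let $\hat{A}(G,v)$ be the matrix that has
$(v,v)$-entry $-1$ and agrees with $A(G)$ elsewhere.
We denote the line graph of a tree $T$ by $\LG(T)$, and we call an edge of $T$
an \textbf{end-edge} if it has an end of valency $1$.
The subject of this article is the following theorem, conjectured by Hoffman
\cite{Hoffman} in 1977.

\begin{theorem}[{\cite[Theorem 1]{GKMST}}]\label{thm:Hoffman}
Every end-edge $e$ of a tree $T$ satisfies
\[
  \lambda_1(\hat{A}(\LG(T),e))<\lambda_1(\LG(T)).
\]
\end{theorem}

The difficulty is that all eigenvectors for $\lambda_1(\LG(T))$ may vanish
at~$e$. The proof in \cite{GKMST}, which is the only earlier one we know,
transfers eigenspaces to the Laplacian matrix of $T$, and then uses a lemma of
Hoffman, the nonnegativity of the inverse of an M-matrix, and the
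Perron--Frobenius theorem. Our proof needs only \eqref{eq:Rayleigh}.
We regard an eigenvector as a flow on $T$ that drains through $e$, and we turn
every other sink into a source of the same strength. This preserves the
quadratic form of $\hat{A}(\LG(T),e)+2I$, weakens the flow on no edge, and
makes the flow on $e$ nonzero.

We also obtain the edge-signed version of Theorem~\ref{thm:Hoffman}
(see Theorem~\ref{thm:general}). In \cite{GKMST} it rests on the theorem of
\cite{CGSS}, a lattice decomposition, the classification of integrally
represented graphs, and three infinite families of forbidden submatrices.
Here a single induction (Lemma~\ref{lem:GS}) replaces all four.
The classification is thus no longer needed for this purpose, but it too has a
short proof, which we include (see Theorem~\ref{thm:class}).
We do not revisit the enumeration in \cite{GKMST} of the finitely many
exceptional graphs.

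Section~\ref{sec:pre} fixes the terminology for edge-signed graphs, and
Section~\ref{sec:class} treats the classification.
Section~\ref{sec:Hoffman} begins with the proof of Theorem~\ref{thm:Hoffman},
which can be read at once, and ends with the edge-signed version. It makes no
use of Section~\ref{sec:class}.

\section{Edge-signed graphs and integral representations}\label{sec:pre}

An \textbf{edge-signed graph} $G$ consists of a simple graph, its
\textbf{underlying graph}, in which each edge is declared to be a $(+)$-edge
or a $(-)$-edge. Its adjacency matrix $A(G)$ has entry $1$ at $(+)$-edges,
$-1$ at $(-)$-edges, and $0$ elsewhere. We define $\lambda_1(G)$ and
$\hat{A}(G,v)$ as before, and we view an unsigned graph as having only
$(+)$-edges.

To \textbf{switch} at a vertex is to negate the corresponding row and column
of $A(G)$. Graphs related by switchings and isomorphisms are
\textbf{switching equivalent}. Switching conjugates both $A(G)$ and
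$\hat{A}(G,v)$ by a diagonal matrix with diagonal entries $\pm1$, so it
changes the eigenvalues of neither.

An \textbf{integral representation} of $G$ is an integer matrix $M$ without
zero rows such that $M^\top M=A(G)+2I$. Every column of $M$ has exactly two
nonzero entries, each equal to $\pm1$. The \textbf{representation graph} of
$M$ is the multigraph $H$ whose vertices are the rows and whose edges are the
columns, a column joining the two rows in which it is nonzero.
Every vertex of $H$ lies on an edge, and adjacent vertices of $G$ are edges of
$H$ with a common end. Hence $H$ is connected whenever $G$ is.

\section{Classification of integrally represented graphs with $\lambda_1>-2$}
\label{sec:class}

In this section we derive the classification by normalising the signs of an
integral representation.

We call a connected loopless multigraph \textbf{unicyclic} if it has exactly
one cycle, where a double edge counts as a cycle of length $2$.
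Let $N$ be the vertex-edge $\{0,1\}$-incidence matrix of a multigraph $H$.
If $H$ is simple, then $N^\top N=A(\LG(H))+2I$.
If $H$ is unicyclic, fix any edge $u$ of its cycle and any end $p$ of $u$, and
let $N_\epsilon$ be $N$ with its $(p,u)$-entry replaced by
$\epsilon\in\{\pm1\}$. Define the edge-signed graph $\LG^\dag(H)$ by
\[
  A(\LG^\dag(H))+2I=N_{-1}^\top N_{-1}.
\]
Thus two edges of $H$ are adjacent in $\LG^\dag(H)$ when they have exactly one
common end, and they form a $(-)$-edge precisely when that end is $p$ and one
of them is $u$.

The next lemma is a special case of Zaslavsky's description \cite{Zaslavsky}
of the independent sets of columns of a signed incidence matrix.

\begin{lemma}\label{lem:rank}
If $H$ is a tree, then the columns of $N$ are linearly independent.
If $H$ is unicyclic with a cycle of length $\ell$, then the columns of
$N_\epsilon$ are linearly independent if and only if $\epsilon=(-1)^{\ell-1}$.
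\end{lemma}
\begin{proof}
The row of a vertex of valency $1$ forces every vector in the kernel to vanish
on the incident edge, so deleting this vertex and edge preserves the nullity.
Repeated deletion removes all edges of a tree, and it reduces a unicyclic graph
to its cycle. Number the edges of the cycle in order, starting from $p$
along $u$. The kernel is then given by $x_i+x_{i+1}=0$ for $1\leqslant i<\ell$
and $x_\ell+\epsilon x_1=0$. It is nonzero exactly when
$(-1)^{\ell-1}+\epsilon=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6]{GKMST}}]\label{thm:class}
Suppose that a connected edge-signed graph $G$ with $\lambda_1(G)>-2$ has an
integral representation $M$, with representation graph $H$. Then either
\begin{enumerate}
\item $G$ is switching equivalent to $\LG(H)$, and $H$ is a tree or a
unicyclic graph whose cycle is odd; or
\item $G$ is switching equivalent to $\LG^\dag(H)$, and $H$ is a unicyclic
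graph whose cycle is even.
\end{enumerate}
Conversely, all graphs $G$ of these two forms have an integral representation
and satisfy $\lambda_1(G)>-2$.
\end{theorem}
\begin{proof}
As $M^\top M$ is positive definite, the columns of $M$ are independent.
So the connected graph $H$ has no more edges than vertices, and is a tree or
unicyclic. Let $S$ be the spanning tree $H$ or $H-u$, respectively.

Negating a row of $M$ leaves $G$ unchanged, and negating a column switches
$G$. Grow $S$ from one vertex, an edge at a time. When an edge $f$ joins an old
vertex $s$ to a new vertex $t$, choose the sign of column $f$ so that
$M_{s,f}=1$, and then the sign of row $t$ so that $M_{t,f}=1$. The columns
treated earlier are unaffected. If $H$ is unicyclic, finally choose the sign of
column $u$ so that its nonzero entry outside row $p$ is $1$.
Now $M=N$ if $H$ is a tree, and $M=N_\epsilon$ otherwise.
By Lemma~\ref{lem:rank}, $\epsilon=1$ for an odd cycle and $\epsilon=-1$ for an
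even one. This gives (i) or (ii).

Conversely, $N$ in case (i) and $N_{-1}$ in case (ii) are, up to the signs of
their columns, integral representations of $G$. Their columns are independent
by Lemma~\ref{lem:rank}, so $A(G)+2I$ is positive definite.
\end{proof}

In \cite{GKMST}, case (ii) is stated as two cases, according to whether the
cycle has length at least $4$ or is a double edge.

\section{Hoffman's conjecture}\label{sec:Hoffman}

In this section we prove Theorem~\ref{thm:Hoffman} and then extend it to
edge-signed graphs.

Let $T$ be a tree, let $e$ be an end-edge, and let $r$ be an end of $e$ of
valency $1$. Put $A=A(\LG(T))$, $\hat{A}=\hat{A}(\LG(T),e)$, and
$W=V(T)\setminus\{r\}$. For an edge $f$, let $W_f$ be the vertex set of the
component of $T-f$ that does not contain $r$. Note that $W_e=W$.

\begin{lemma}\label{lem:flow}
There is a linear bijection $\mathbf{x}\mapsto\mathbf{a}$ from $\R^{E(T)}$ to
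$\R^W$ such that
\[
  \mathbf{x}^\top(\hat{A}+2I)\mathbf{x}=\norm{\mathbf{a}}^2
  \qquad\text{and}\qquad
  |x_f|=\Bigl|\sum_{u\in W_f}a_u\Bigr|\quad(f\in E(T)).
\]
In particular, $\lambda_1(\hat{A})>-2$.
\end{lemma}
\begin{proof}
Choose signs $\sigma_u=\pm1$ that are opposite on adjacent vertices of $T$,
and set $a_u=\sigma_u\sum_{f\ni u}x_f$ for $u\in W$.
The expansion of $\sum_{u\in W}a_u^2$ contains $x_e^2$ once, every other
$x_f^2$ twice, and $2x_fx_g$ once for each pair of edges with a common end.
This is the first identity.
In $\sum_{u\in W_f}a_u$ the edges with both ends in $W_f$ cancel, which leaves
$\pm x_f$. This is the second identity. It shows that the map is injective,
and hence bijective, because $|W|=|E(T)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hoffman}]
Let $\mathbf{x}$ be an eigenvector of $A$ for $\lambda_1(A)$, and let
$\mathbf{a}\neq\mathbf{0}$ be its image under the bijection of
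Lemma~\ref{lem:flow}. Let $\mathbf{y}$ be the vector whose image is
$(|a_u|)_{u\in W}$. Then
\[
  |y_f|=\sum_{u\in W_f}|a_u|\geqslant|x_f|\qquad(f\in E(T)),
\]
and $y_e\neq0$ because $W_e=W$. By \eqref{eq:Rayleigh} and the identity
$\mathbf{x}^\top A\mathbf{x}=\mathbf{x}^\top\hat{A}\mathbf{x}+x_e^2$,
\[
  \lambda_1(\hat{A})+2
  \leqslant\frac{\norm{\mathbf{a}}^2}{\norm{\mathbf{y}}^2}
  \leqslant\frac{\norm{\mathbf{a}}^2}{\norm{\mathbf{x}}^2}
  \leqslant\frac{\norm{\mathbf{a}}^2+x_e^2}{\norm{\mathbf{x}}^2}
  =\lambda_1(A)+2.
\]
If $x_e=0$, then $|y_e|>|x_e|$ and the second inequality is strict.
If $x_e\neq0$, then the third is strict.
\end{proof}

\begin{remark}
Lemma~\ref{lem:flow} collects known facts. Its first identity and the easy
case $x_e\neq0$ above appear in \cite{GKMST}, and its last assertion is
\cite[Lemma~2.1]{Hoffman}. Its second identity is the classical inversion of
the reduced incidence matrix of a tree by the path matrix
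\cite[Chapter~2]{Bapat}, which also underlies the bottleneck matrices of
Kirkland, Neumann, and Shader \cite{KNS}.
Passing to absolute values is familiar from the variational proof of the
Perron--Frobenius theorem. What we add is that doing so in the coordinates
$\mathbf{a}$, starting from an eigenvector of the unmodified matrix $A$,
compares the two eigenvalues directly.
\end{remark}

We turn to edge-signed graphs. Here the Gram--Schmidt process itself builds
the tree.

\begin{lemma}\label{lem:GS}
Let $v$ be a vertex of a connected edge-signed graph $G$, and suppose that
$\lambda_1(\hat{A}(G,v))>-2$. Then $G$ can be switched to the line graph of a
tree in which $v$ is an end-edge.
\end{lemma}
\begin{proof}
Order the vertices as $v=v_1,v_2,\dots,v_m$ so that each one after the first
has an earlier neighbour. The matrix $\hat{A}(G,v)+2I$ is the Gram matrix of
linearly independent vectors $\mathbf{u}_1,\dots,\mathbf{u}_m$, and negating
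$\mathbf{u}_k$ amounts to switching at $v_k$. We claim that, after switching,
there are orthonormal vectors $\mathbf{e}_1,\dots,\mathbf{e}_m$ and indices
$1\leqslant p(k)<k$ with
\begin{equation}\label{eq:GS}
  \mathbf{u}_1=\mathbf{e}_1,\qquad
  \mathbf{u}_k=\mathbf{e}_k+\mathbf{e}_{p(k)}\quad(2\leqslant k\leqslant m).
\end{equation}

As $\norm{\mathbf{u}_1}=1$, we may take $\mathbf{e}_1=\mathbf{u}_1$.
Suppose that $\mathbf{e}_1,\dots,\mathbf{e}_{k-1}$ have been found.
By \eqref{eq:GS}, they are integer combinations of
$\mathbf{u}_1,\dots,\mathbf{u}_{k-1}$ and span the same space $U$.
Hence the orthogonal projection
$\mathbf{w}=\sum_{i<k}(\mathbf{u}_k,\mathbf{e}_i)\mathbf{e}_i$ of
$\mathbf{u}_k$ onto $U$ has integer coefficients.
We have $\mathbf{w}\neq\mathbf{0}$ since $v_k$ has an earlier neighbour, and
$\norm{\mathbf{w}}^2<\norm{\mathbf{u}_k}^2=2$ since $\mathbf{u}_k\notin U$.
So $\mathbf{w}=\pm\mathbf{e}_{p(k)}$ for some $p(k)<k$, and by switching at
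$v_k$ we may take the sign to be $+$. Then
$\mathbf{e}_k=\mathbf{u}_k-\mathbf{w}$ is a unit vector orthogonal to $U$.
This proves the claim.

Put $p(1)=0$, and let $T$ be the tree on $\{0,1,\dots,m\}$ with edges
$\{k,p(k)\}$ for $1\leqslant k\leqslant m$. The vertex $0$ has valency $1$.
By \eqref{eq:GS}, for $j\neq k$ the inner product
$(\mathbf{u}_j,\mathbf{u}_k)$ is the number of common ends of $\{j,p(j)\}$ and
$\{k,p(k)\}$. Thus the switched graph is $\LG(T)$, and $v$ is the end-edge
$\{1,0\}$.
\end{proof}

\begin{remark}
For unsigned graphs, Lemma~\ref{lem:GS} was obtained by Munemasa, Sano, and
Taniguchi \cite[Theorem~5.2]{MST} through forbidden subgraphs.
The idea of projecting a vector of squared norm $2$ onto the span of unit
vectors of an integral lattice comes from \cite[Theorem~3.7]{JKMT} and
\cite[Theorem~13]{GKMST}, where it yields an integral representation.
Applied one vertex at a time to independent vectors, it yields the tree as
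well.
\end{remark}

\begin{theorem}[{\cite[Theorem 15]{GKMST}}]\label{thm:general}
Let $v$ be a vertex of a connected edge-signed graph $G$ with
$\lambda_1(G)>-2$. If $G$ has underlying graph $\LG(T)$ for some tree $T$ in
which $v$ is an end-edge, then
\[
  -2<\lambda_1(\hat{A}(G,v))<\lambda_1(G).
\]
In every other case, $\lambda_1(\hat{A}(G,v))\leqslant-2<\lambda_1(G)$.
\end{theorem}
\begin{proof}
The last assertion follows from Lemma~\ref{lem:GS}.
For the first, by Lemma~\ref{lem:flow} and Theorem~\ref{thm:Hoffman}, it is
enough to switch $G$ to the unsigned graph $\LG(T)$.

A triangle with an odd number of $(-)$-edges has eigenvalue $-2$. As $A(G)+2I$
is positive definite, no such triangle occurs in $G$ or in any switching
of~$G$. Grow $T$ from the edge $v$ by attaching one pendant edge $f$ at a time,
and suppose that the part of $G$ already built has only $(+)$-edges.
The earlier neighbours of $f$ form a clique, so by the condition on triangles
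they are all joined to $f$ with the same sign. Switching at $f$ if necessary
makes this sign $+$.
\end{proof}

\begin{remark}
Connectedness is left implicit in the statement of
\cite[Theorem~15]{GKMST}, but it is used in the proof there and cannot be
dropped. If $G$ consists of one edge and an isolated vertex $v$, then
$\lambda_1(\hat{A}(G,v))=\lambda_1(G)=-1$. For a disconnected graph,
Theorem~\ref{thm:general} applies to the component containing $v$.
\end{remark}

\end{document}
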